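# A short proof of the uniform expansion of linear spectral statistics of the estimated spectral coherence matrix of high-dimensional Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear spectral statistics (LSS) of the frequency-smoothed coherence matrix of $M$ independent complex Gaussian time series are considered when $M$ and the smoothing span $B$ are of order $N^\alpha$, where $N$ is the sample size. Loubaton and Rosuel showed that each LSS equals its Marchenko–Pastur value plus an explicit correction, with an error of order $\frac1B+\frac{\sqrt B}{N}+(\frac BN)^3$ uniformly in the frequency. A short proof of this theorem is given. The coherence matrix is a Gram matrix of independent unit vectors, and the mean of the LSS is expanded around the case where these vectors are uniformly distributed. By unitary invariance, the first-order term vanishes and the second-order term is given by an exact identity. The resulting error is of order $\frac1B+(\frac BN)^3$.

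## 1. Introduction

### 1.1. The problem and the result

Let $\mathbf y_1,\dots,\mathbf y_N$ be samples of an $M$-variate stationary complex Gaussian time series whose components are independent, with spectral densities $s_1,\dots,s_M$. For an even integer $B$, put $K=B+1$ and
$$
\boldsymbol\xi(\nu)=\frac1{\sqrt N}\sum_{n=1}^N\mathbf y_ne^{-2i\pi(n-1)\nu},\qquad
\hat{\mathbf S}(\nu)=\frac1K\sum_{|b|\le B/2}\boldsymbol\xi\Big(\nu+\frac bN\Big)\boldsymbol\xi\Big(\nu+\frac bN\Big)^*.
$$
The estimated coherence matrix is
$$
\hat{\mathbf C}(\nu)=\operatorname{diag}(\hat{\mathbf S}(\nu))^{-1/2}\,\hat{\mathbf S}(\nu)\operatorname{diag}(\hat{\mathbf S}(\nu))^{-1/2}.
$$
Let $\mu_N$ be the Marchenko–Pastur distribution with parameter $c_N=M/K$, and set
$$
v_N=\frac1K\sum_{|b|\le B/2}\Big(\frac bN\Big)^2,\qquad
r_N(\nu)=\Big(\frac1M\sum_{m=1}^M\frac{s_m'(\nu)}{s_m(\nu)}\Big)^2,
$$
$$
\phi_N(f)=\frac12\int\lambda(\lambda-1-c_N)f'(\lambda)\,d\mu_N(\lambda).\tag{1.1}
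$$
Loubaton and Rosuel [9] define $\phi_N$ through its Stieltjes transform. The Appendix checks that the two definitions agree. The statistic of interest is
$$
\psi_N(f,\nu)=\frac1M\operatorname{Tr}f(\hat{\mathbf C}(\nu))-\int f\,d\mu_N-r_N(\nu)\,\phi_N(f)\,v_N\,\mathbf 1_{\alpha>2/3}.
$$
We write $\hat\psi_N(f,\nu)$ for the same expression with $r_N$ replaced by the lag window estimate $\hat r_N$ of [9], recalled in Paragraph 4.5.

We prove that if $f$ is smooth near the limiting spectrum, then for every $\epsilon>0$ there is $\gamma>0$ such that, for large $N$,
$$
\mathbb P\Big[\sup_{\nu\in[0,1]}|\psi_N(f,\nu)|>N^\epsilon w_N\Big]\le e^{-N^\gamma},\qquad w_N=\frac1B+\Big(\frac BN\Big)^3.\tag{1.2}
$$
The same holds for $\hat\psi_N$. The main theorem of [9] (Theorem 5.1 there) is this pair of statements with the larger rate $u_N=w_N+\sqrt B/N$.

### 1.2. Motivation

The bound (1.2) gives the size, under the null hypothesis, of a frequency-domain statistic for testing independence of the components. The proof in [9] first replaces $\operatorname{diag}(\hat{\mathbf S}(\nu))$ by the true spectral densities, and then compares the resulting matrix with a Wishart matrix. Both comparisons use resolvent expansions and the Helffer–Sjöstrand formula. Each produces a term in the $s_m''$, and these two terms cancel at the end. The calculation that identifies the remaining correction is long, and is only sketched [9, Proposition 4.2].

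The normalization by the estimated diagonal can instead be put to use. It makes $\hat{\mathbf C}(\nu)$ insensitive to the scale of each component, and the terms in $s_m''$ then never appear.

### 1.3. On the literature

Two later works are close to [9]. Loubaton, Rosuel and Vallet [10] build on it to prove central limit theorems when $1/2<\alpha<4/5$. In that range they obtain an error of order $1/B$ at each frequency. Thus the term $\sqrt B/N$ was already known to be unnecessary there, and their pointwise rate is better than $w_N$ when $3/4<\alpha<4/5$. Deitmar [2] proves a Marchenko–Pastur law for $\hat{\mathbf S}(\nu)$ with dependent components. This is a weak convergence result and does not contain (1.2).

Several ingredients below are borrowed.

- Viewing a sample correlation matrix as a Gram matrix of normalized vectors is classical; see Jiang [7] and El Karoui [3].
- The law of a normalized Gaussian vector is the angular central Gaussian law, studied in the real case by Tyler [11].
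- The concentration of an LSS through its Lipschitz constant follows Guionnet and Zeitouni [5].
- From [9] we keep the covariance estimate for Fourier transforms (which goes back to Brillinger [1]), a net argument, the analysis of $\hat r_N$, and the use of a frequency grid. All four are proved again here.

What is new, to our knowledge, is the evaluation of the mean by interpolation on a product of spheres, in particular the identity (4.3).

### 1.4. General approach

At a fixed frequency, $\hat{\mathbf C}(\nu)^T$ is the Gram matrix of the directions of $M$ independent Gaussian vectors of $\mathbb C^K$. Since scales are irrelevant, their covariance matrices may be written $e^{\mathbf A_m}$ with $\operatorname{Tr}\mathbf A_m=0$. It turns out that $\|\mathbf A_m\|=O(B/N)$.

Let $g(t)$ be the mean of the LSS when the covariances are $e^{t\mathbf A_m}$. The proof consists of four evaluations.

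- The LSS is within about $1/B$ of $g(1)$, by concentration of measure.
- $g(0)=\int f\,d\mu_N+O(1/B)$, because the length and the direction of a standard Gaussian vector are independent.
- $g'(0)=0$ and $\frac12g''(0)=r_N(\nu)\phi_N(f)v_N+O(w_N)$, by unitary invariance.
- $g'''=O((B/N)^3)$ on $[0,1]$, by a crude bound in operator norm.

Taylor's formula gives the result at one frequency, and a grid makes it uniform.

### 1.5. Assumptions and notations

The following assumptions are in force throughout.

**Assumption 1.1.** The series $(y_{m,n})_{n\in\mathbb Z}$, $m\ge1$, are independent, centered, stationary and circular complex Gaussian.

**Assumption 1.2.** $B\asymp N^\alpha$ for some $\alpha\in(0,1)$, and $c_N\to c\in(0,1)$.

**Assumption 1.3.** Let $\rho_{m,l}=\mathbb E[y_{m,n+l}\overline{y_{m,n}}]$, so that $s_m(\nu)=\sum_l\rho_{m,l}e^{-2i\pi l\nu}$. For some $\gamma_0\ge3$,
$$
\inf_{m,\nu}s_m(\nu)>0,\qquad \sup_m\sum_{l\in\mathbb Z}(1+|l|)^{\gamma_0}|\rho_{m,l}|<\infty .
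$$

These are the assumptions of [9], where exact orders of growth are written with $\mathcal O$ and where $\alpha>1/2$ is also required.

Test functions are real-valued. The letter $C$ and the symbol $O$ refer to constants that may depend on $f$ and on the assumptions, but not on $N,m,\nu$ or $t\in[0,1]$. We always take $N$ large enough. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and Lipschitz constants of functions of matrices refer to the latter. We put
$$
\delta=B/N,\qquad I_\eta=\big[(1-\sqrt c)^2-\eta,\ (1+\sqrt c)^2+\eta\big],
$$
and note that
$$
v_N\le\delta^2,\qquad \delta^2/\sqrt K\le\delta^4+1/K\le w_N.\tag{1.3}
$$

### 1.6. Overview of the paper

Section 2 collects standard tools. Section 3 constructs the interpolation. Section 4 treats a fixed frequency, and Section 5 proves the main theorem.

## 2. Technical tools

### 2.1. Stochastic domination

We use the terminology of [9]. A family of events has *exponentially high probability* if, for some $\gamma>0$ and all large $N$, each has probability at least $1-e^{-N^\gamma}$, uniformly in parameters such as $m$ and $\nu$. We write $X\prec a_N$ if $\{X\le N^\epsilon a_N\}$ has exponentially high probability for every $\epsilon>0$. By the union bound, these notions are stable under intersections and maxima over polynomially many parameter values.

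If $\mathbf z\sim\mathcal N_{\mathbb C}(0,\boldsymbol\Sigma)$ and $\mathbf T$ is a deterministic Hermitian matrix, then
$$
|\mathbf z^*\mathbf T\mathbf z-\mathbb E\,\mathbf z^*\mathbf T\mathbf z|\prec\|\boldsymbol\Sigma\|\,\|\mathbf T\|_F.\tag{2.1}
$$
To obtain this weak form of the Hanson–Wright inequality, diagonalize $\boldsymbol\Sigma^{1/2}\mathbf T\boldsymbol\Sigma^{1/2}$ and apply Markov's inequality, using $\mathbb Ee^{a(|z|^2-1)}=e^{-a}/(1-a)\le e^{a^2}$ for $z\sim\mathcal N_{\mathbb C}(0,1)$ and $|a|\le1/2$.

### 2.2. Two properties of Wishart matrices

Let $\mathbf X=(\mathbf x_1,\dots,\mathbf x_M)$ be a $K\times M$ matrix with i.i.d. $\mathcal N_{\mathbb C}(0,1)$ entries, and let $\mathbf W=\mathbf X^*\mathbf X/K$. We use two classical facts, valid when $M/K\to c\in(0,1)$.

**(W1)** The extreme eigenvalues of $\mathbf W$ converge in probability to $(1\pm\sqrt c)^2$ [6, Theorem 7.1].

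**(W2)** The Kolmogorov distance between the expected empirical eigenvalue distribution of $\mathbf W$ and $\mu_N$ is $O(1/K)$ [4]. In particular, for $f\in\mathcal C_c^\infty(\mathbb R)$,
$$
\mathbb E\,\tfrac1M\operatorname{Tr}f(\mathbf W)=\int f\,d\mu_N+O(1/K).
$$

We write $\mathbf X=\sqrt K\,\boldsymbol\Theta\mathbf D$, where $\boldsymbol\Theta$ has columns $\boldsymbol\theta_m=\mathbf x_m/\|\mathbf x_m\|$ and $\mathbf D=\operatorname{diag}(d_m)$ with $d_m=\|\mathbf x_m\|/\sqrt K$. All the $\boldsymbol\theta_m$ and $d_m$ are independent. Each $\boldsymbol\theta_m$ is uniform on the unit sphere of $\mathbb C^K$, and each $d_m^2$ has mean $1$ and variance $1/K$.

### 2.3. Concentration on a product of spheres

Let $\mathcal S$ be the set of $K\times M$ matrices with unit columns. It is a product of spheres, with Ricci curvature $2K-2\ge K$. The concentration inequality under a curvature bound [8, Section 2.3] therefore gives, for every $\ell$-Lipschitz function $H:\mathcal S\to\mathbb R$,
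$$
\mathbb P\big[|H(\boldsymbol\Theta)-\mathbb EH(\boldsymbol\Theta)|>x\big]\le2e^{-Kx^2/(2\ell^2)}.\tag{2.2}
$$

**Lemma 2.1.** *Let $\mathbf T_1,\dots,\mathbf T_M$ be deterministic $K\times K$ matrices of norm at most $1$, and let $\mathbf Z=(\mathbf T_1\boldsymbol\theta_1,\dots,\mathbf T_M\boldsymbol\theta_M)$. Then $\mathbb E\|\mathbf Z\|^p\le C_p$ for each $p\ge1$.*

*Proof.* For unit vectors $\mathbf a\in\mathbb C^K$ and $\mathbf b\in\mathbb C^M$, the variable $\operatorname{Re}\mathbf a^*\mathbf Z\mathbf b$ is a centered $1$-Lipschitz function of $\boldsymbol\Theta$. The two unit spheres have $\frac14$-nets with at most $9^{2K}$ points each, and $\|\mathbf Z\|$ is at most twice the maximum of $\operatorname{Re}\mathbf a^*\mathbf Z\mathbf b$ over these nets. By (2.2), for $x\ge12$,
$$
\mathbb P[\|\mathbf Z\|>x]\le2\cdot9^{4K}e^{-Kx^2/8}\le2e^{-x^2/16}.\qquad\square
$$

### 2.4. Smooth functions of Hermitian matrices

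For $f\in\mathcal C_c^\infty(\mathbb R)$, an $M\times M$ Hermitian matrix $\mathbf H$ and $\mathbf U\in\mathcal S$, put
$$
\tau_f(\mathbf H)=\tfrac1M\operatorname{Tr}f(\mathbf H),\qquad F(\mathbf U)=\tau_f(\mathbf U^*\mathbf U).
$$

**Lemma 2.2.** *The function $F$ is $C/\sqrt M$-Lipschitz. The function $\tau_f$ is smooth, with $d\tau_f(\mathbf H)[\mathbf E]=\frac1M\operatorname{Tr}(f'(\mathbf H)\mathbf E)$. For $j\le3$ and Hermitian directions,*
$$
|d^j\tau_f(\mathbf H)[\mathbf E_1,\dots,\mathbf E_j]|\le C\|\mathbf E_1\|\cdots\|\mathbf E_j\|,\qquad
|d^2\tau_f(\mathbf H)[\mathbf E,\mathbf E]|\le\frac CM\|\mathbf E\|_F^2 .
$$

*Proof.* The vector of ordered singular values is a $1$-Lipschitz function of $\mathbf U$ (Hoffman–Wielandt inequality), and $x\mapsto f(x^2)$ is Lipschitz. The first claim follows by Cauchy–Schwarz.

Next write $f(\mathbf H)=\int\hat f(x)e^{ix\mathbf H}dx$, with $\hat f$ rapidly decreasing. By Duhamel's formula, the derivative of $e^{ix\mathbf H}$ in the direction $\mathbf E$ is $ix\int_0^1e^{iax\mathbf H}\mathbf Ee^{i(1-a)x\mathbf H}da$. This gives $d\tau_f$. By iteration, the $j$-th derivative is $(ix)^j$ times an average of products in which each of $\mathbf E_1,\dots,\mathbf E_j$ occurs once and all other factors are unitary. The trace of such a product has modulus at most $M\|\mathbf E_1\|\cdots\|\mathbf E_j\|$, and also at most $\|\mathbf E_1\|_F\|\mathbf E_2\|_F$ when $j=2$. $\square$

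## 3. Stochastic representation of $\hat{\mathbf C}(\nu)$

Let $\boldsymbol\omega_m(\nu)\in\mathbb C^K$ be the column vector $(\xi_m(\nu+b/N))_{|b|\le B/2}$, where $\xi_m$ is the $m$-th entry of $\boldsymbol\xi$. Let $\hat{\mathbf U}(\nu)\in\mathcal S$ have columns $\boldsymbol\omega_m(\nu)/\|\boldsymbol\omega_m(\nu)\|$. The definition of $\hat{\mathbf C}(\nu)$ then reads
$$
\hat{\mathbf C}(\nu)^T=\hat{\mathbf U}(\nu)^*\hat{\mathbf U}(\nu).
$$
Given Hermitian $K\times K$ matrices $\mathbf A_1,\dots,\mathbf A_M$, let $\mathbf U(t)\in\mathcal S$ have columns
$$
\mathbf u_m(t)=\frac{e^{t\mathbf A_m/2}\boldsymbol\theta_m}{\|e^{t\mathbf A_m/2}\boldsymbol\theta_m\|}.\tag{3.1}
$$
Thus $\mathbf U(0)=\boldsymbol\Theta$, and $\mathbf u_m(t)$ is the direction of the $\mathcal N_{\mathbb C}(0,e^{t\mathbf A_m})$ vector $e^{t\mathbf A_m/2}\mathbf x_m$.

**Theorem 3.1.** *For each $\nu$ there are deterministic Hermitian matrices $\mathbf A_m$ of trace zero such that $\hat{\mathbf U}(\nu)$ has the law of $\mathbf U(1)$. With $\bar{\mathbf A}=\frac1M\sum_m\mathbf A_m$, they satisfy*
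$$
\max_m\|\mathbf A_m\|\le C\delta,\qquad \frac1K\operatorname{Tr}\bar{\mathbf A}^2=r_N(\nu)v_N+O(w_N).\tag{3.2}
$$

**Corollary 3.1.** *For each $\eta>0$, the events $\{\text{the spectrum of }\hat{\mathbf C}(\nu)\text{ lies in }I_\eta\}$, $\nu\in[0,1]$, have exponentially high probability.*

We prove the theorem, then bound the derivatives of the path (3.1), and then deduce the corollary.

### 3.1. Step 1: Construction of the matrices $\mathbf A_m$

*Proof of Theorem 3.1.* With $\nu_b=\nu+b/N$,
$$
\mathbb E\big[\xi_m(\nu_b)\overline{\xi_m(\nu_{b'})}\big]
=\frac1N\sum_{n=0}^{N-1}e^{-2i\pi n(b-b')/N}\sum_{l=-n}^{N-1-n}\rho_{m,l}e^{-2i\pi l\nu_b}.
$$
Extending the inner sum to $\mathbb Z$ gives $s_m(\nu_b)\mathbf 1_{b=b'}$. A given lag $l$ is missing for at most $|l|$ values of $n$, so the error is at most $\frac1N\sum_l|l||\rho_{m,l}|\le C/N$. The $K\times K$ matrix of these errors has Frobenius norm $O(\delta)$.

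Put $a_m=s_m'(\nu)/s_m(\nu)$ and $\mathbf J=\operatorname{diag}(b/N)_{|b|\le B/2}$. Since $s_m(\nu_b)/s_m(\nu)=1+a_mb/N+O(\delta^2)$, we obtain
$$
\mathbb E[\boldsymbol\omega_m\boldsymbol\omega_m^*]=s_m(\nu)(\mathbf I+\boldsymbol\Phi_m),\qquad
\|\boldsymbol\Phi_m\|\le C\delta,\qquad
\|\boldsymbol\Phi_m-a_m\mathbf J\|_F\le C(\sqrt K\delta^2+\delta).\tag{3.3}
$$

Let $\mathbf A_m$ be the orthogonal projection of $\log(\mathbf I+\boldsymbol\Phi_m)$ onto the matrices of trace zero. Then $\|\mathbf A_m\|\le C\delta$, and the covariance of $\boldsymbol\omega_m$ is a positive multiple of $e^{\mathbf A_m}$. As the $\boldsymbol\omega_m$ are independent and Gaussian, $\hat{\mathbf U}(\nu)$ has the law of $\mathbf U(1)$.

The projection fixes $\mathbf J$, and $\|\log(\mathbf I+\boldsymbol\Phi_m)-\boldsymbol\Phi_m\|\le C\delta^2$. Hence the last bound in (3.3) also holds for $\mathbf A_m-a_m\mathbf J$, and for the average $\bar{\mathbf A}-\bar a\mathbf J$, where $\bar a=\frac1M\sum_m a_m$. Both $\bar{\mathbf A}$ and $\bar a\mathbf J$ have Frobenius norm $O(\sqrt K\delta)$, so
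$$
\tfrac1K\|\bar{\mathbf A}\|_F^2=\tfrac1K\bar a^2\|\mathbf J\|_F^2+O(\delta^3+\delta^2/\sqrt K).
$$
The main term is $r_N(\nu)v_N$, and the error is $O(w_N)$ by (1.3). $\square$

From now on, $\mathbf U(t)$ is built from these matrices.

### 3.2. Step 2: Estimates for $\mathbf U(t)$

**Lemma 3.1.** *The map $\boldsymbol\Theta\mapsto\mathbf U(1)$ is $C$-Lipschitz. For $0\le j\le3$, $p\ge1$ and $t\in[0,1]$, the $j$-th derivative in $t$ satisfies $\mathbb E\|\mathbf U^{(j)}(t)\|^p\le C_p\delta^{jp}$.*

*Proof.* The first claim follows, column by column, from $\|e^{\pm\mathbf A_m/2}\|\le C$ and the inequality
$$
\Big\|\frac{\mathbf a}{\|\mathbf a\|}-\frac{\mathbf b}{\|\mathbf b\|}\Big\|\le\frac{2\|\mathbf a-\mathbf b\|}{\|\mathbf b\|}.\tag{3.4}
$$

For the second, write $\mathbf U(t)=\mathbf Z(t)\boldsymbol\Lambda(t)$. Here $\mathbf Z(t)$ has columns $e^{t\mathbf A_m/2}\boldsymbol\theta_m$, and $\boldsymbol\Lambda(t)=\operatorname{diag}(q_m(t)^{-1/2})$ with $q_m(t)=\boldsymbol\theta_m^*e^{t\mathbf A_m}\boldsymbol\theta_m$. We have $q_m\ge1/C$ and $|q_m^{(j)}|\le C\delta^j$, so $\|\boldsymbol\Lambda^{(j)}(t)\|\le C\delta^j$ deterministically. The columns of $\mathbf Z^{(j)}(t)$ are $(\mathbf A_m/2)^je^{t\mathbf A_m/2}\boldsymbol\theta_m$, so Lemma 2.1 gives $\mathbb E\|\mathbf Z^{(j)}(t)\|^p\le C_p\delta^{jp}$. The Leibniz rule concludes. $\square$

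### 3.3. Step 3: Location of the eigenvalues

*Proof of Corollary 3.1.* Let $\sigma_+$ and $\sigma_-$ denote the largest and smallest of the $M$ singular values. By (2.1), $\|\mathbf D^2-\mathbf I\|\prec K^{-1/2}$. Hence (W1) gives $\sigma_\pm(\boldsymbol\Theta)\to1\pm\sqrt c$ in probability, and the means also converge by Lemma 2.1.

Lemma 3.1 gives $\mathbb E\|\mathbf U(1)-\boldsymbol\Theta\|\le C\delta$, so $\mathbb E\sigma_\pm(\mathbf U(1))\to1\pm\sqrt c$ uniformly in $\nu$. Finally, $\sigma_\pm(\mathbf U(1))$ are $C$-Lipschitz functions of $\boldsymbol\Theta$, and (2.2) applies. $\square$

## 4. Stochastic domination of $\psi_N(f,\nu)$ at a fixed frequency

**Theorem 4.1.** *If $f\in\mathcal C_c^\infty(\mathbb R)$, then $|\psi_N(f,\nu)|\prec w_N$, uniformly in $\nu\in[0,1]$.*

By Theorem 3.1, $\frac1M\operatorname{Tr}f(\hat{\mathbf C}(\nu))$ has the law of $F(\mathbf U(1))$. We put
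$$
g(t)=\mathbb EF(\mathbf U(t)),\qquad \mathbf G=\boldsymbol\Theta^*\boldsymbol\Theta .
$$
Since $F(\mathbf U(t))$ is smooth in $(t,\boldsymbol\Theta)$ and $\mathcal S$ is compact, we may differentiate under the expectation.

### 4.1. Step 1: Evaluation of $F(\mathbf U(1))-g(1)$

By Lemmas 2.2 and 3.1, $F(\mathbf U(1))$ is a $C/\sqrt M$-Lipschitz function of $\boldsymbol\Theta$. Thus (2.2) gives
$$
|F(\mathbf U(1))-g(1)|\prec1/B.\tag{4.1}
$$

### 4.2. Step 2: Evaluation of $g(0)$

The matrix $\mathbf W=\mathbf D\mathbf G\mathbf D$ has the same eigenvalues as $\mathbf G^{1/2}\mathbf D^2\mathbf G^{1/2}=\mathbf G+\mathbf E$, where $\mathbf E=\mathbf G^{1/2}(\mathbf D^2-\mathbf I)\mathbf G^{1/2}$. By independence, $\mathbb E[\mathbf E\mid\boldsymbol\Theta]=0$. Since $\mathbf G_{mm}=1$, we also have
$$
\mathbb E\|\mathbf E\|_F^2=\sum_{m,k}\mathbb E|\mathbf G_{mk}|^2\;\mathbb E[(d_m^2-1)(d_k^2-1)]=\frac MK .
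$$
In the Taylor expansion of $\tau_f(\mathbf G+\mathbf E)$ around $\mathbf G$, the linear term therefore has mean zero. By Lemma 2.2, the remainder has mean $O(1/K)$. With (W2), this yields, for every $f\in\mathcal C_c^\infty(\mathbb R)$,
$$
g(0)=\mathbb E\,\tau_f(\mathbf G)=\int f\,d\mu_N+O(1/K).\tag{4.2}
$$

### 4.3. Step 3: Evaluation of $g'(0)$ and $g''(0)$

**Proposition 4.1.** *We have $g'(0)=0$ and*
$$
g''(0)=\frac{K\,\kappa}{(K^2-1)M(M-1)}\sum_{m\ne k}\operatorname{Tr}(\mathbf A_m\mathbf A_k),\tag{4.3}
$$
*where*
$$
\kappa=\mathbb E\big[(\mathbf G^2f'(\mathbf G))_{11}-(\mathbf Gf'(\mathbf G))_{11}(\mathbf G^2)_{11}\big].
$$
*Moreover, $\kappa=2\phi_N(f)+O(K^{-1/2})$.*

*Proof.* **First derivative.** For $\mathbf U\in\mathcal S$ with columns $\mathbf u_m$, define
$$
\mathbf h_m=(\mathbf I-\mathbf u_m\mathbf u_m^*)\,\mathbf Uf'(\mathbf U^*\mathbf U)\mathbf e_m,\qquad
\mathbf Y_m(\mathbf U)=\tfrac12(\mathbf u_m\mathbf h_m^*+\mathbf h_m\mathbf u_m^*),
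$$
where $(\mathbf e_m)$ is the canonical basis of $\mathbb C^M$. As $\mathbf h_m$ is orthogonal to $\mathbf u_m$, the Hermitian matrix $\mathbf Y_m$ satisfies
$$
\operatorname{Tr}\mathbf Y_m=0,\qquad \mathbf u_m^*\mathbf Y_m\mathbf u_m=0.
$$
Also, $\mathbf Y_m(\mathbf V\mathbf U)=\mathbf V\mathbf Y_m(\mathbf U)\mathbf V^*$ for every unitary $K\times K$ matrix $\mathbf V$.

Differentiating (3.1) gives $\mathbf u_m'=\frac12(\mathbf I-\mathbf u_m\mathbf u_m^*)\mathbf A_m\mathbf u_m$. Therefore
$$
\frac d{dt}F(\mathbf U(t))=\frac2M\operatorname{Re}\operatorname{Tr}\big(f'(\mathbf U^*\mathbf U)\mathbf U^*\mathbf U'\big)=H(\mathbf U(t)),
$$
where
$$
H(\mathbf U)=\frac1M\sum_m\operatorname{Tr}(\mathbf A_m\mathbf Y_m(\mathbf U)).
$$
In the rest of the proof, $\mathbf Y_m$ and $\mathbf h_m$ are evaluated at $\boldsymbol\Theta$. Since $\mathbf V\boldsymbol\Theta$ has the law of $\boldsymbol\Theta$, the matrix $\mathbb E\mathbf Y_m$ commutes with every unitary matrix. It has trace zero, so it vanishes. Thus $g'(0)=0$.

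**Second derivative.** We have $g'(t)=\mathbb EH(\mathbf U(t))$, and we now differentiate the law of $\mathbf U(t)$ instead of the function $H$. Because $\det e^{t\mathbf A_k}=1$, the columns of $\mathbf U(t)$ are the directions of independent vectors with densities $\pi^{-K}\exp(-\mathbf x^*e^{-t\mathbf A_k}\mathbf x)$. Differentiating the product of these densities at $t=0$ gives
$$
g''(0)=\mathbb E\Big[H(\boldsymbol\Theta)\sum_k\mathbf x_k^*\mathbf A_k\mathbf x_k\Big].
$$
Since $\|\mathbf x_k\|^2$ has mean $K$ and is independent of $\boldsymbol\Theta$, this becomes
$$
g''(0)=\frac KM\sum_{m,k}\beta_{mk}(\mathbf A_m,\mathbf A_k),\qquad
\beta_{mk}(\mathbf P,\mathbf Q)=\mathbb E\big[\operatorname{Tr}(\mathbf P\mathbf Y_m)\,\boldsymbol\theta_k^*\mathbf Q\boldsymbol\theta_k\big].\tag{4.4}
$$

The bilinear form $\beta_{mk}$ is invariant under simultaneous unitary conjugation of $\mathbf P$ and $\mathbf Q$. Unitary conjugation acts irreducibly on the complex matrices of trace zero. By Schur's lemma, $\beta_{mk}(\mathbf P,\mathbf Q)=b_{mk}\operatorname{Tr}(\mathbf P\mathbf Q)$ on this space, for some scalar $b_{mk}$.

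To find $b_{mk}$, sum over $\mathbf P=\mathbf Q$ in an orthonormal basis of the Hermitian matrices of trace zero. This real space has dimension $K^2-1$ and contains $\mathbf Y_m$, so
$$
(K^2-1)\,b_{mk}=\mathbb E[\boldsymbol\theta_k^*\mathbf Y_m\boldsymbol\theta_k].
$$
The right-hand side is zero for $k=m$. By exchangeability of the columns, it is the same for all pairs $k\ne m$. For $m=1$, its sum over $k$ is
$$
\mathbb E\operatorname{Re}\,\mathbf h_1^*\boldsymbol\Theta\boldsymbol\Theta^*\boldsymbol\theta_1
=\mathbb E\operatorname{Re}\,\mathbf e_1^*f'(\mathbf G)\,(\mathbf G-\mathbf G\mathbf e_1\mathbf e_1^*\mathbf G)\,\mathbf G\mathbf e_1=\kappa .
$$
Hence $b_{mk}=\kappa/((K^2-1)(M-1))$ for $k\ne m$, and (4.4) is (4.3).

**Value of $\kappa$.** We have $(\mathbf G^2)_{11}=1+\sum_{k\ge2}|\boldsymbol\theta_1^*\boldsymbol\theta_k|^2$. Given $\boldsymbol\theta_1$, the terms of the sum are independent $\mathrm{Beta}(1,K-1)$ variables, with mean $1/K$ and variance at most $1/K^2$. Therefore
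$$
\mathbb E|(\mathbf G^2)_{11}-1-c_N|^2\le1/K .
$$
The factor $(\mathbf Gf'(\mathbf G))_{11}$ is bounded by $\sup_\lambda|\lambda f'(\lambda)|$. Replacing $(\mathbf G^2)_{11}$ by $1+c_N$ and using exchangeability, we get
$$
\kappa=\mathbb E\,\tfrac1M\operatorname{Tr}\big(\mathbf G^2f'(\mathbf G)-(1+c_N)\mathbf Gf'(\mathbf G)\big)+O(K^{-1/2}).
$$
Apply (4.2) to the functions $\lambda^2f'(\lambda)$ and $\lambda f'(\lambda)$. By (1.1), the result is $2\phi_N(f)+O(K^{-1/2})$. $\square$

The sum in (4.3) equals $M^2\operatorname{Tr}\bar{\mathbf A}^2+O(MK\delta^2)$, and $\frac1K\operatorname{Tr}\bar{\mathbf A}^2=O(\delta^2)$. Using (3.2) and (1.3), we conclude that
$$
\tfrac12g''(0)=\phi_N(f)\,\tfrac1K\operatorname{Tr}\bar{\mathbf A}^2+O(\delta^2/\sqrt K)=r_N(\nu)\phi_N(f)v_N+O(w_N).\tag{4.5}
$$

### 4.4. Step 4: Evaluation of $g'''$

Let $\mathbf G_t=\mathbf U(t)^*\mathbf U(t)$. Lemma 3.1, the Leibniz rule and Hölder's inequality give $\mathbb E\|\mathbf G_t^{(j)}\|^p\le C_p\delta^{jp}$ for $j\le3$. The chain rule and Lemma 2.2 then give, for $t\in[0,1]$,
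$$
|g'''(t)|\le C\,\mathbb E\big[\|\mathbf G_t'''\|+\|\mathbf G_t''\|\,\|\mathbf G_t'\|+\|\mathbf G_t'\|^3\big]\le C\delta^3.\tag{4.6}
$$

*Proof of Theorem 4.1.* Taylor's formula, with $g'(0)=0$, (4.2), (4.5) and (4.6), shows that
$$
g(1)=\int f\,d\mu_N+r_N(\nu)\phi_N(f)v_N+O(w_N).
$$
If $\alpha\le2/3$, the middle term is $O(\delta^2)=O(1/B)$, so inserting the factor $\mathbf 1_{\alpha>2/3}$ does not affect this estimate. It remains to add (4.1). $\square$

### 4.5. Estimation of $r_N(\nu)$

Following [9], take an integer $L\asymp N^{1/(2\gamma_0+1)}$. For $l\ge0$, put $\hat\rho_{m,l}=\frac1N\sum_{n=1}^{N-l}y_{m,n+l}\overline{y_{m,n}}$ and $\hat\rho_{m,-l}=\overline{\hat\rho_{m,l}}$. Define
$$
\hat s_{m,L}(\nu)=\sum_{|l|\le L}\hat\rho_{m,l}e^{-2i\pi l\nu},\qquad
\hat r_N(\nu)=\Big(\frac1M\sum_{m=1}^M\frac{\hat s_{m,L}'(\nu)}{\hat s_{m,L}(\nu)}\Big)^2 .
$$

**Proposition 4.2.** *For $j=0,1$, we have $|\hat s^{(j)}_{m,L}(\nu)-s_m^{(j)}(\nu)|\prec N^{-2/7}$, uniformly in $m$ and $\nu$.*

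*Proof.* Since $\mathbb E\hat\rho_{m,l}=(1-|l|/N)\rho_{m,l}$, Assumption 1.3 bounds the bias by $C(L^{1-\gamma_0}+1/N)$.

Let $\mathbf z_m=(y_{m,1},\dots,y_{m,N})^T$. Its covariance matrix has norm at most $\sup_\nu s_m(\nu)\le C$. We can write $\hat s_{m,L}^{(j)}(\nu)=\mathbf z_m^*\mathbf T\mathbf z_m$, where $\mathbf T$ is Hermitian with entries
$$
\mathbf T_{n,n+l}=\tfrac1N(-2i\pi l)^je^{-2i\pi l\nu}\,\mathbf 1_{|l|\le L}.
$$
By (2.1), the deviation from the mean is dominated by $\|\mathbf T\|_F\le C\sqrt{L^3/N}$. Both $L^{1-\gamma_0}$ and $\sqrt{L^3/N}$ are of order $N^{-(\gamma_0-1)/(2\gamma_0+1)}\le N^{-2/7}$. $\square$

## 5. Stochastic domination of $\sup_\nu|\psi_N(f,\nu)|$ and $\sup_\nu|\hat\psi_N(f,\nu)|$

**Theorem 5.1.** *Let Assumptions 1.1–1.3 hold. Let $f$ be defined on $\mathbb R^+$ and of class $\mathcal C^\infty$ in a neighbourhood of $[(1-\sqrt c)^2,(1+\sqrt c)^2]$. Then*
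$$
\sup_{\nu\in[0,1]}|\psi_N(f,\nu)|\prec w_N,\qquad \sup_{\nu\in[0,1]}|\hat\psi_N(f,\nu)|\prec w_N .
$$
*In particular, both suprema are dominated by $u_N=\frac1B+\frac{\sqrt B}N+(\frac BN)^3$.*

*Proof.* Choose $\eta>0$ and $f_0\in\mathcal C_c^\infty(\mathbb R)$ with $f_0=f$ on $I_\eta$. Let $\mathcal V_N=\{k/N^3:0\le k\le N^3\}$. Let $\Omega_N$ be the event that, for all $m\le M$ and $\nu_0\in\mathcal V_N$,
$$
\|\mathbf z_m\|\le N,\qquad \|\boldsymbol\omega_m(\nu_0)\|\ge1,\qquad \text{the spectrum of }\hat{\mathbf C}(\nu_0)\text{ lies in }I_{\eta/2}.
$$
By (2.1), $\|\mathbf z_m\|^2$ has mean $O(N)$ and deviation $\prec\sqrt N$. By (2.1) and (3.3), $\|\boldsymbol\omega_m(\nu_0)\|^2$ has mean at least $K/C$ and deviation $\prec\sqrt K$. Together with Corollary 3.1, this shows that $\Omega_N$ has exponentially high probability. We work on $\Omega_N$.

Let $\nu\in[0,1]$, and choose $\nu_0\in\mathcal V_N$ with $|\nu-\nu_0|\le N^{-3}$. The vector $\boldsymbol\omega_m(\nu)-\boldsymbol\omega_m(\nu_0)$ consists of $K$ coordinates of the unitary discrete Fourier transform of the sequence $y_{m,n}(e^{-2i\pi(n-1)\nu}-e^{-2i\pi(n-1)\nu_0})$. Its norm is therefore at most
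$$
2\pi N|\nu-\nu_0|\,\|\mathbf z_m\|\le2\pi/N .
$$
In particular $\boldsymbol\omega_m(\nu)\ne0$, and (3.4) gives
$$
\|\hat{\mathbf U}(\nu)-\hat{\mathbf U}(\nu_0)\|_F\le4\pi\sqrt M/N.\tag{5.1}
$$

The right-hand side tends to zero, so the spectrum of $\hat{\mathbf C}(\nu)$ lies in $I_\eta$ for every $\nu$. For large $N$, the support of $\mu_N$ lies in $I_{\eta/2}$. We may thus replace $f$ by $f_0$. By (5.1), Lemma 2.2 and the bound $|r_N'|\le C$,
$$
|\psi_N(f_0,\nu)-\psi_N(f_0,\nu_0)|\le C/N\le Cw_N .
$$
Theorem 4.1 and a union bound over $\mathcal V_N$ now prove the first assertion.

For the second, note that $|\hat\rho_{m,l}|\le\|\mathbf z_m\|^2/N\le N$ on $\Omega_N$. For $j=0,1$, the function $\hat s_{m,L}^{(j)}-s_m^{(j)}$ is therefore $CNL^3$-Lipschitz, and varies by $O(1/N)$ between $\nu$ and $\nu_0$. Since $2/7>1/4$, Proposition 4.2 and a union bound show that, with exponentially high probability,
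$$
\max_{j=0,1}\ \max_{m\le M}\ \sup_\nu|\hat s_{m,L}^{(j)}(\nu)-s_m^{(j)}(\nu)|\le N^{-1/4}.
$$
The $s_m$ are uniformly bounded below and the $s_m'$ are uniformly bounded. On this event we thus have $\sup_\nu|\hat r_N(\nu)-r_N(\nu)|\le CN^{-1/4}$, and so
$$
\sup_\nu|\hat\psi_N(f,\nu)-\psi_N(f,\nu)|\le C\delta^2N^{-1/4}=C\,(1/B)^{1/4}(\delta^3)^{3/4}\le Cw_N.\qquad\square
$$

## Appendix: Identification of $\phi_N$

Let $t_N$ be the Stieltjes transform of $\mu_N$. For $\operatorname{Im}z>0$, it solves the Marchenko–Pastur equation $t_N=\big(-z+(1+c_Nt_N)^{-1}\big)^{-1}$. Put $\zeta=-t_N/(1+c_Nt_N)$, which is the quantity written $zt_N\tilde t_N$ in [9]. In [9, Sections 4 and 6], $\phi_N(f)$ is the action on $f$ of the compactly supported distribution whose Stieltjes transform is
$$
p_N(z)=-\frac{c_N\zeta^3}{1-c_N\zeta^2}.
$$
Such a distribution is determined by its Stieltjes transform. It therefore suffices to check that (1.1) equals $p_N(z)$ for $f_z(\lambda)=(\lambda-z)^{-1}$.

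The Marchenko–Pastur equation reads $1+zt_N=-\zeta$. Since $t_N=-\zeta/(1+c_N\zeta)$, it gives
$$
z=\zeta^{-1}+1+c_N+c_N\zeta,\qquad\text{hence}\qquad \zeta'=-\frac{\zeta^2}{1-c_N\zeta^2}.
$$
Using $\int\lambda\,d\mu_N=1$ and $\int\lambda f_z\,d\mu_N=1+zt_N=-\zeta$, we get
$$
\int\lambda(\lambda-1-c_N)f_z(\lambda)\,d\mu_N(\lambda)=1-(z-1-c_N)\zeta=-c_N\zeta^2 .
$$
As $f_z'=-\partial_zf_z$, formula (1.1) yields $\phi_N(f_z)=c_N\zeta\zeta'=p_N(z)$, as required.
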